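# Triply Regular Graphs and Jones Pairs

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine the parameters of the triply regular graphs of Latin square or negative Latin square type that contain both a triangle and a coclique of size three. Up to complements, they are those of the grids and the binary affine polar graphs. The proof attaches a Jones pair to the graph and computes ranks in the resulting braid group representations. It follows that any further specialization of the Kauffman polynomial given by a symmetric spin model must come from a triangle-free graph.

## 1. Triply Regular Graphs

Let $\Gamma$ be a strongly regular graph with parameters $(n,k,\lambda,\mu)$ and adjacency matrix $A$. Put $\ell=n-1-k$ and $\bar A=J-I-A$. We call $\Gamma$ *primitive* if it and its complement are connected. The *restricted* eigenvalues of a regular graph are those with eigenvectors orthogonal to the all-ones vector $\mathbf 1$. We call $\Gamma$ *self-dual* if its two restricted eigenvalues have multiplicities $k$ and $\ell$. Apart from conference graphs, the primitive self-dual graphs are those with Latin square or negative Latin square parameters.

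We say $\Gamma$ is *triply regular* if the number of common neighbours of three vertices depends only on which pairs of them are adjacent. By inclusion-exclusion, the same then holds for the number of vertices with any prescribed adjacencies to the three. So the two *subconstituents* at a vertex, the graphs induced on its neighbours and on its non-neighbours, each have at most two restricted eigenvalues.

Cameron, Goethals and Seidel [3] proved that a primitive triply regular graph is either self-dual or, up to complementation, a *Smith graph*, one that meets a Krein bound with equality. The parameters in the self-dual case depend on two integers, and their work left open which pairs occur. The same problem arose in knot theory, when Jaeger [8] showed that the spin models for the Kauffman polynomial are governed by the self-dual triply regular graphs. (See also de la Harpe [6].)

The known examples, up to complements, are:

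- the pentagon;
- the grids $K_m\,\square\,K_m$;
- the affine polar graphs $VO^\pm(2d,2)$, and some other graphs with the same parameters;
- the Higman–Sims graph.

(In $VO^\pm(2d,2)$ two vectors of $\mathbb F_2^{2d}$ are adjacent if their difference is a nonzero singular vector of a nondegenerate quadratic form.)

We prove that there are no other parameter sets, except possibly those of triangle-free graphs in the same series as the Higman–Sims graph. Such graphs are Smith graphs, and we do not decide their existence. Thus we determine the parameters of all primitive triply regular graphs outside the Smith case.

Our tool is the Jones pair of Chan, Godsil and Munemasa [4], in which matrix multiplication by one matrix and Schur multiplication by another satisfy the braid relation. This yields representations of the braid groups, whose traces are normally used to produce link invariants. We use the traces instead to compute the ranks of certain idempotents. These ranks are non-negative integers, and this restricts the graph.

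## 2. Parameters

We first dispose of the conference graphs.

**2.1 Lemma.** *If $\Gamma$ is primitive, self-dual and triply regular and $k=\ell$, then it is the pentagon or the $3\times3$ grid.*

*Proof.* Since $\operatorname{tr}A=0$, the restricted eigenvalues sum to $-1$. Hence $\lambda=\mu-1$ and $k=2\mu$, and the restricted eigenvalues are the zeros of $t^2+t-\mu$. If $\mu=1$ we have the pentagon.

Otherwise the first subconstituent has parameters $(2\mu,\mu-1,\lambda',\mu')$, where
$$(\mu-1)(\mu-2-\lambda')=\mu\mu'.$$
So $\mu-1$ divides $\mu'$. As $\mu'=\mu-1$ would give $\lambda'=-2$, we have $\mu'=0$. The subconstituent is therefore disconnected, and has $\mu-1$ as a restricted eigenvalue. This is at most the larger zero of $t^2+t-\mu$, whence $\mu=2$. The only graph with parameters $(9,4,1,2)$ is the grid. ∎

**2.2 Lemma.** *Suppose $\Gamma$ is primitive and self-dual and $k\ne\ell$. Let $-b$ and $a-1$ be the restricted eigenvalues with multiplicities $k$ and $\ell$ respectively. Then $a$ and $b$ are distinct integers, both at least $2$ or both at most $-1$, and*
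$$n=(a+b-1)^2,\qquad k=(a-1)(a+b),\qquad \ell=(b-1)(a+b),$$
$$\lambda=a^2-b-1,\qquad \mu=a(a-1).$$

*Proof.* The eigenvalues are integers because their multiplicities differ. By primitivity, one is at least $1$ and the other at most $-2$. From $\operatorname{tr}A=0$ we get $k(b-1)=\ell(a-1)$, and then $\operatorname{tr}A^2=nk$ gives $\ell=(b-1)(a+b)$. The rest follows from $\mu=k-b(a-1)$ and $\lambda-\mu=a-1-b$. ∎

From here to the end of Section 8, we assume $\Gamma$ is triply regular and satisfies the hypotheses of 2.2. Passing to the complement swaps $a$ and $b$. We define
$$\delta=1-a-b,\qquad \beta=\frac{a^2+b^2-1}{ab},\qquad \tau=\frac1{\beta+2}.$$
Then $\delta^2=n$ and $\beta\ge2$, with $\beta=2$ if and only if $|a-b|=1$.

## 3. Two Projections

Let $E$ be the orthogonal projection onto the $(-b)$-eigenspace of $A$. If $x$ is a vertex, let $P_x$ be the diagonal projection onto the vectors supported on the neighbours of $x$. Let $U_x$ be the span of the characteristic vectors of $x$, of its neighbours and of its non-neighbours. This space is invariant under $A$, $E$ and $P_x$, and on $U_x^\perp$ we have
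$$A=(a-1)I+\delta E. \tag{3.1}$$

Any two orthogonal projections $P$ and $E$ split a Euclidean space into mutually orthogonal invariant lines and planes. On a line of *type $ij$* we have $P=i$ and $E=j$. On a plane they are distinct projections of rank one, with $PEP=\sigma P$ and $EPE=\sigma E$ for some $\sigma$ in $(0,1)$.

**3.1 Lemma.** *On $U_x^\perp$ we have*
$$P_xEP_x-\tau P_x=EP_xE-\tau E,$$
*and each side is $1-\tau$ times the projection onto the intersection of the ranges of $P_x$ and $E$. Each restricted eigenvalue of the first subconstituent is either $-b$ or*
$$s=a-1+\delta\tau=\frac{\lambda}{a+b+1}.$$

*Proof.* Split $U_x^\perp$ using $P_x$ and $E$, and let $d_{ij}$ be the number of lines of type $ij$. Both projections have rank $k-1$ on $U_x^\perp$. Hence $d_{10}=d_{01}$, and $d_{11}-d_{00}=k-\ell\ne0$.

There is at least one plane. For otherwise $A$ would preserve the space of vectors that are supported on the neighbours of $x$ and sum to zero, which forces $\mu\in\{0,k\}$.

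By (3.1), the restricted eigenvalues of the subconstituents have the form $a-1+\delta t$. In the first subconstituent, lines of type $11$, lines of type $10$ and planes contribute $t=1$, $0$ and $\sigma$ respectively. In the second, lines of type $01$, lines of type $00$ and planes contribute $t=1$, $0$ and $1-\sigma$. Each subconstituent has at most two restricted eigenvalues, and $d_{11}$ or $d_{00}$ is positive. Therefore $\sigma$ is the same for all planes and $d_{10}=d_{01}=0$.

It remains to show that $\sigma=\tau$. Put $s=a-1+\delta\sigma$. The $k-1$ restricted eigenvalues $\eta$ of the first subconstituent satisfy
$$\sum\eta=-\lambda,\qquad \sum\eta^2=k\lambda-\lambda^2,\qquad\sum(\eta+b)(\eta-s)=0.$$
So $\lambda(k-\lambda-b)=s\bigl((k-1)b-\lambda\bigr)$, and by 2.2 this says
$$\lambda(a-1)(b-1)=s(a-1)(b-1)(a+b+1).$$
Thus $s=\lambda/(a+b+1)$ and $\sigma=ab/((a+b)^2-1)=\tau$. ∎

This analysis of the subconstituents is in essence that of [3].

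## 4. A Jones Pair

Let $G$ be an invertible matrix and $W$ a symmetric matrix with no zero entry. Denote the Schur inverse of $W$ by $W^{(-)}$. Define operators on matrices by $X_G(M)=GM$ and $\Delta_W(M)=W\circ M$. Then $(G,W)$ is a *Jones pair* if
$$X_G\Delta_WX_G=\Delta_WX_G\Delta_W.$$
Let $D_x$ be the diagonal matrix formed from the $x$-column of $W$. As in [4, Lemma 4.3], we may read this relation one column at a time, and it says that $GD_xG=D_xGD_x$ for all $x$.

Choose $q\ge1$ with $q^2+q^{-2}=\beta$, and set
$$z=q-q^{-1},\qquad \xi=-q^{-1},\qquad r=aq^{-1}-bq.$$
The definition of $\beta$ implies that
$$r^{-1}=aq-bq^{-1},\qquad r-r^{-1}=z(\delta-1).$$
We define
$$W=r^{-1}I+\xi A+q\bar A,\qquad G=\delta^{-1}W^{(-)}.$$
Let $\chi_x$ be the characteristic vector of the vertex $x$.

**4.1 Lemma.** *The matrix $G$ has eigenvalue $r^{-1}$ on $\mathbf 1$, eigenvalue $\xi$ on the range of $E$, and eigenvalue $q$ on the remaining eigenspace of $A$. Further,*
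$$G-G^{-1}=z(I-\delta^{-1}J),\qquad D_x-D_x^{-1}=z(I-\delta\chi_x\chi_x^T),$$
$$GW=\delta I,\qquad D_xG\chi_x=\delta^{-1}\mathbf 1,\qquad GD_x\mathbf 1=\delta\chi_x.$$

*Proof.* We have $W^{(-)}=rI-qA+q^{-1}\bar A$. Its eigenvalues are
$$r-qk+q^{-1}\ell=\delta r^{-1},\qquad r+qb+q^{-1}(b-1)=\delta\xi,\qquad r-q(a-1)-q^{-1}a=\delta q.$$
This gives the first claim and the formula for $G-G^{-1}$.

Comparing entries, we find that $W^{(-)}-W=z(\delta I-J)$. This gives the formula for $D_x-D_x^{-1}$, and also shows that $G^{-1}=\delta^{-1}W$. Finally, $D_xW^{(-)}\chi_x=\mathbf 1$ and $D_x\mathbf 1=W\chi_x$, which yield the last two identities. ∎

**4.2 Theorem.** *The pair $(G,W)$ is a Jones pair.*

*Proof.* Let $\Phi=D_xGD_x-GD_xG$, a real symmetric matrix. Put $c=q+q^{-1}$, so that $c^2=1/\tau$. On $U_x^\perp$ we have $D_x=qI-cP_x$ and $G=qI-cE$, and there
$$\Phi=c(P_x-E)-c^3(P_xEP_x-EP_xE).$$
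This is zero by 3.1. By 4.1 we also have $\Phi\chi_x=0$ and $\Phi\mathbf 1=0$. So $\Phi$ has rank at most one.

As $G$ and $G^2$ have constant diagonal,
$$n\operatorname{tr}\Phi=\operatorname{tr}(D_x^2)\operatorname{tr}(G)-\operatorname{tr}(D_x)\operatorname{tr}(G^2).$$
Since $D_x$ and $G$ have the same spectrum, this is zero. Hence $\Phi=0$. ∎

In other words, $W$ is a spin model. This fact is due to Jaeger [8]; we have included a proof in order to fix the parameters.

## 5. Braids and Traces

Fix a vertex $x_0$ and an integer $h\ge1$. Let $\mathcal V_h$ be the space of real functions of $h$ vertices $x_1,\ldots,x_h$. For $t=1,\ldots,h$ we define four symmetric operators on $\mathcal V_h$:

- $g_{2t-1}$ is multiplication by $W_{x_{t-1},x_t}$;
- $e_{2t-1}$ is multiplication by $\delta I_{x_{t-1},x_t}$;
- $g_{2t}$ is $G$ acting on the variable $x_t$;
- $e_{2t}$ is $\delta^{-1}J$ acting on the variable $x_t$.

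This is the construction of Jones [10] and [4, Section 2], with one vertex held fixed.

**5.1 Lemma.** *Operators whose indices differ by at least two commute. We have*
$$g_i-g_i^{-1}=z(1-e_i),\qquad g_ie_i=e_ig_i=r^{-1}e_i,$$
*and, if $|i-j|=1$,*
$$g_ig_jg_i=g_jg_ig_j,\qquad e_ie_je_i=e_i,\qquad g_ig_je_i=e_je_i,\qquad e_ig_jg_i=e_ie_j.$$

*Proof.* The first claim is clear. For the others, hold all variables but one fixed. The operators involved become $D_x$ and $\delta\chi_x\chi_x^T$ for an odd index, and $G$ and $\delta^{-1}J$ for an even index. Now apply 4.1 and 4.2. The last relation is the transpose of the one before it. ∎

These are the relations of the algebra of Birman and Wenzl [1] and Murakami [13].

**5.2 Lemma.** *If $Y$ lies in the algebra generated by the operators with index less than $i$, then*
$$\operatorname{tr}(Yg_i)=\frac r\delta\operatorname{tr}Y,\qquad \operatorname{tr}(Ye_i)=\frac1\delta\operatorname{tr}Y.$$

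*Proof.* If $i=2t$, then $Y$ acts diagonally in $x_t$. So only the diagonal entries of $G$ and $\delta^{-1}J$ contribute, and these are $r/\delta$ and $1/\delta$.

If $i=2t-1$, then $g_i$ and $e_i$ are diagonal, and the diagonal entries of $Y$ do not depend on $x_t$. So we may replace $W$ and $\delta I$ by their row averages. Since $W\mathbf 1=\delta r\mathbf 1$, these are again $r/\delta$ and $1/\delta$. ∎

We can now deal with the case $q=1$.

**5.3 Corollary.** *If $\beta=2$, then $|\delta|$ is a power of two.*

*Proof.* Here $z=0$ and $r=\pm1$. So $g_i^2=1$, and the $g_i$ give a representation of the symmetric group of degree $2h+1$.

Suppose an odd prime $p$ divides $\delta$, and take $h=(p-1)/2$. Then $g_1g_2\cdots g_{p-1}$ represents a $p$-cycle, so its trace is congruent modulo $p$ to $\dim\mathcal V_h=n^h$, and hence to zero. But by 5.2 its trace is $n^h(r/\delta)^{2h}=1$. ∎

## 6. Antisymmetrizers

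In this section and the next we assume $\beta>2$, so that $q>1$. Passing to the complement if needed, we also assume $|a|<|b|$. For real $t$ we write
$$[t]=\frac{q^t-q^{-t}}{z}.$$
Let $\epsilon$ be the sign of $a$. Then $\epsilon r<0$, and so $r=-\epsilon q^y$ for some real $y$. Solving the expressions for $r$ and $r^{-1}$ for $a$ and $b$, we get
$$|a|=\frac{[y-1]}{[2]},\qquad |b|=\frac{[y+1]}{[2]}. \tag{6.1}$$
In particular $y>1$, and so $r^{-1}\ne\xi$. Note also that $\delta=-\epsilon|\delta|$.

Define
$$\psi_i=q^i+rq^{1-i},\qquad \varphi_i=\frac{zq^i}{\psi_i},\qquad R_i=\frac{q^i-[i](g_i+\varphi_ie_i)}{[i+1]},$$
and set
$$f_1=1,\qquad f_{i+1}=f_iR_if_i.$$
Thus $f_{i+1}$ is defined on $\mathcal V_h$ provided that $2h\ge i$ and none of $\psi_1,\ldots,\psi_i$ is zero.

**6.1 Lemma.** *If $f_{i+1}$ is defined, it is an idempotent whose range is the common $\xi$-eigenspace of $g_1,\ldots,g_i$.*

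*Proof.* We use induction on $i$. A $\xi$-eigenvector of $g_t$ is killed by $e_t$, because $r^{-1}\ne\xi$. As $q^i-[i]\xi=[i+1]$, it follows that $f_{i+1}$ fixes each common $\xi$-eigenvector of $g_1,\ldots,g_i$. So we need only show that $(g_i-\xi)f_{i+1}=0$.

From 5.1 we have $(g_i-\xi)(q-g_i)=zr^{-1}e_i$. Hence
$$(g_i-\xi)(q-g_i-\varphi_ie_i)=\bigl(zr^{-1}-\varphi_i(r^{-1}+q^{-1})\bigr)e_i=\varphi_i(q^{1-2i}-q^{-1})e_i. \tag{6.2}$$
This settles the case $i=1$.

Suppose $i\ge2$. Since $f_{i-1}$ commutes with $g_i$ and $e_i$, we have $f_{i+1}=f_{i-1}R_{i-1}R_if_i$, and it suffices to show that $g_i-\xi$ kills $R_{i-1}R_if_i$. Write $g,e$ for $g_{i-1},e_{i-1}$, write $g',e'$ for $g_i,e_i$, and write $f$ for $f_i$. Then
$$gf=\xi f,\qquad ef=0,\qquad eg'f=\xi^{-1}eg'gf=-q\,ee'f.$$
We also have $\varphi_{i-1}(\varphi_i-q)=\xi\varphi_i$. Expanding the product, we obtain
$$[i+1]R_{i-1}R_if=q^{i-1}(q-g'-\varphi_ie')f+[i-1]\,gg'f+[i-1]\varphi_i(g+\xi e)e'f.$$

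We apply $g'-\xi$ to each term.

- By (6.2), the first term gives $\varphi_i(q^{-i}-q^{i-2})e'f$.
- The second gives zero, since $g'gg'f=gg'gf=\xi gg'f$.
- For the third, 5.1 yields $g'ge'=ee'$ and $g'ee'=ge'+zee'-ze'$. As $1+\xi z-\xi^2=0$, we get $(g'-\xi)(g+\xi e)e'=q^{-1}ze'$. So this term gives $\varphi_i(q^{i-2}-q^{-i})e'f$.

The three contributions sum to zero. ∎

**6.2 Lemma.** *If $f_{i+1}$ is defined, then*
$$\operatorname{tr}f_{i+1}=\frac{[y+1-i]\,\psi_{i+1}}{|\delta|\,[i+1]\,\psi_i}\operatorname{tr}f_i.$$

*Proof.* We have $\operatorname{tr}f_{i+1}=\operatorname{tr}(f_iR_i)$, and so by 5.2,
$$\delta[i+1]\operatorname{tr}f_{i+1}=\bigl(\delta q^i-[i](r+\varphi_i)\bigr)\operatorname{tr}f_i.$$
Using $z\delta=z+r-r^{-1}$, we find that
$$\begin{aligned}
z(1+rq^{1-2i})\bigl(\delta q^i-[i](r+\varphi_i)\bigr)&=rq^{2-i}+r^2q^{1-3i}-r^{-1}q^i-q^{-1-i}\\
&=(rq^{1-i}-r^{-1}q^{i-1})(q+rq^{-2i}).
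\end{aligned}$$
The first factor on the right is $-\epsilon z[y+1-i]$, and $(q+rq^{-2i})/(1+rq^{1-2i})=\psi_{i+1}/\psi_i$. The lemma follows. ∎

These two lemmas are known for the abstract algebra: see Wenzl [16] for the traces and Heckenberger and Schüler [7] for the idempotents. The use of positivity in the next proof follows Jones [9] and Wenzl [16].

Define $L_t=[2t]/[2]$. Then
$$L_0=0,\qquad L_1=1,\qquad L_{t+1}=\beta L_t-L_{t-1}.$$

**6.3 Theorem.** *We have $y=2j+1$ for some positive integer $j$. Further, $\beta$ is an integer, $|a|=L_j$ and $|b|=L_{j+1}$.*

*Proof.* The trace of an idempotent is non-negative, and we may take $h$ as large as we please.

Suppose $\epsilon=1$ and $y$ is not an odd integer. Then $\psi_i=q^i-q^{y+1-i}$ is never zero, and it is negative exactly when $2i<y+1$. Let $i$ be the largest integer with $2i<y+1$. By 6.2, the traces of $f_1,\ldots,f_i$ are positive and that of $f_{i+1}$ is negative, a contradiction.

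Suppose $\epsilon=-1$. Then each $\psi_i$ is positive. If $y$ is not an integer and $i$ is the least integer greater than $y+1$, then $\operatorname{tr}f_{i+1}<0$. So $y$ is an integer.

If $y$ is even, then $[y-1]$ is an integer polynomial in $[2]^2=\beta+2$ with constant term $\pm1$. By (6.1) we have $[y-1]=|a|[2]$. So $[2]$ is rational, and is a zero of an integer polynomial with constant term $\pm1$. This is impossible, because $[2]>2$.

Hence $y=2j+1$ in both cases, and (6.1) gives $|a|$ and $|b|$. Finally, $L_{j+1}$ is a monic integer polynomial of degree $j$ in the rational number $\beta$. Its value is an integer, and so $\beta$ is an integer. ∎

## 7. Odd Primes

So far we have used only the signs of the traces. Now we use their integrality. Set
$$\nu=\frac{y-\epsilon}2.$$
Thus $\nu=j$ if $\epsilon=1$, and $\nu=j+1$ if $\epsilon=-1$.

**7.1 Lemma.** *The integer $\nu$ is a power of two.*

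*Proof.* Suppose an odd prime $p$ divides $\nu$, and take $h=(p-1)/2$. The only $\psi_i$ that can vanish is $\psi_{\nu+1}$, so $f_p$ is defined. Let $\rho$ be its rank. Since $\operatorname{tr}f_1=|\delta|^{p-1}$, we get from 6.2 that
$$\rho\,[2][3]\cdots[p]\,\psi_1=[y][y-1]\cdots[y+2-p]\,\psi_p. \tag{7.1}$$

As $q^4-\beta q^2+1=0$, the ring $\mathbb Z[q]$ consists of algebraic integers and contains $q^{-1}$. We work in it modulo $[p]$. Then $q^{2p}\equiv1$, and so $q^{2\nu}\equiv1$.

If $t$ is a positive integer not divisible by $p$, then $[t]$ is a unit modulo $[p]$. To see this, choose $t'>0$ with $tt'\equiv1\pmod p$. Then $[t]$ divides $[tt']$, and the identity $[i+p]=q^i[p]+q^{-p}[i]$ shows that $[tt']$ is congruent to a power of $q$.

If $\epsilon=-1$, then $y=2\nu-1$ and all the brackets on the right of (7.1) are units. Also $\psi_p=q^p+q^{2\nu-p}\equiv2q^p$. The left side is zero, and so $2\equiv0$.

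If $\epsilon=1$, then $y=2\nu+1$ and $\psi_p/\psi_1=[\nu+1-p]/[\nu]$. Hence (7.1) becomes
$$\rho\,[2][3]\cdots[p]=\frac{[2\nu]}{[\nu]}\,[\nu+1-p]\,[2\nu+1]\prod_{t=2\nu+3-p}^{2\nu-1}[t].$$
Here $[2\nu]/[\nu]=q^\nu+q^{-\nu}\equiv2q^\nu$, and the other factors on the right are units. So again $2\equiv0$.

Thus $2/[p]$ is an algebraic integer. But $[p]$ is an integer polynomial in $\beta$ and exceeds $p$, a contradiction. ∎

## 8. Common Neighbours

To exclude the higher powers of two, we hold two vertices fixed instead of one. Let $x$ and $w$ be distinct non-adjacent vertices, and let $H$ be the graph induced on their common neighbours. The matrices $D_x$, $G$ and $D_w$ represent the braid group on four strands, and we will see that this determines the spectrum of $H$.

The results of this section do not assume that $|a|<|b|$, so they also apply to the complement of $\Gamma$. We put
$$u=-\delta\tau=\frac{ab}{a+b+1},$$
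and note that $s=a-1-u$.

**8.1 Lemma.** *The graph $H$ is regular with valency $s(a+1)$, and each of its restricted eigenvalues is $-b$, $s$ or $s-u$.*

*Proof.* Let $v$ be a vertex of $H$, and let $A_v$ be the adjacency matrix of the first subconstituent at $v$. By 3.1, the matrix $(A_v+bI)(A_v-sI)$ is a multiple of $J$. Its diagonal entries are $\lambda-bs=s(a+1)$, and its $xw$-entry is the valency of $v$ in $H$. This proves the first claim.

Partition the vertices of $\Gamma$ according to whether they are equal, adjacent or non-adjacent to $x$ and to $w$. Let $U$ be the span of the characteristic vectors of the cells. Since $\Gamma$ is triply regular, $U$ is invariant under $A$. It is also invariant under $P_x$ and $P_w$, and it contains $U_x$ and $U_w$. We work on $U^\perp$, where 3.1 holds for both $x$ and $w$.

Let $F$ be the projection onto the intersection of the ranges of $P_x$ and $E$, and put $T=FP_wF$. We have $(1-\tau)F=P_xEP_x-\tau P_x$, and $P_x$ commutes with $P_w$. Therefore
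$$(1-\tau)T^2=FP_wEP_wF-\tau T.$$
Substituting $P_wEP_w=\tau P_w+EP_wE-\tau E$, we get
$$(1-\tau)T^2=T-\tau F.$$
So each nonzero eigenvalue of $T$, and hence of $P_wFP_w$, is $1$ or $\tau/(1-\tau)$.

Now let $\Pi=P_xP_w$. Its range consists of the vectors that are supported on $H$ and sum to zero. Since
$$\Pi E\Pi=\tau\Pi+(1-\tau)P_wFP_w,$$
each eigenvalue of $\Pi E\Pi$ on this range is $1$, $\tau$ or $2\tau$. The second claim follows from (3.1). ∎

**8.2 Theorem.** *The multiplicity of $-b$ as a restricted eigenvalue of $H$ is*
$$\frac{(a^2-1)(a^2-b-1)}{\beta(\beta+1)b^2}.$$

*Proof.* Let $N$ be the multiplicity, and put $s'=s-u$ and $\kappa=s(a+1)$. We evaluate the sum of $(\eta-s)(\eta-s')$ over the restricted eigenvalues $\eta$ of $H$ in two ways.

Since $b+s=(\beta+1)u$ and $b+s'=\beta u$, the sum is $N\beta(\beta+1)u^2$. Since $H$ has $\mu=a(a-1)$ vertices and valency $\kappa$, it is also
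$$\begin{aligned}
\mu(\kappa+ss')-(\kappa-s)(\kappa-s')&=2a(a-1)s(s+1)-sa(sa+u)\\
&=a(a-1)s(s+1).
\end{aligned}$$
The result follows on substituting
$$s=\frac{a^2-b-1}{a+b+1},\qquad s+1=\frac{a(a+1)}{a+b+1},\qquad u=\frac{ab}{a+b+1}.\qquad ∎$$

For the complement of the Higman–Sims graph we have $(a,b)=(8,3)$ and $\beta=3$. Here $H$ is the complement of the Gewirtz graph, and the formula correctly gives $35$.

On the other hand, $(a,b)=(21,55)$ gives the parameters $(5625,1520,385,420)$. The first subconstituent would have parameters $(1520,385,60,110)$, and the eigenvalues and multiplicities of both subconstituents would be integers. But 8.2 gives $14/3$.

## 9. The Classification

We now drop our standing assumptions and prove the main result.

**9.1 Theorem.** *Let $\Gamma$ be a primitive, self-dual, triply regular graph. Then $\Gamma$ or its complement is one of the following:*

(a) *the pentagon;*

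(b) *a grid $K_m\,\square\,K_m$, where $m\ge3$;*

(c) *a graph with the parameters of $VO^+(2d,2)$ or $VO^-(2d,2)$, where $d\ge2$;*

(d) *a triangle-free graph with parameters*
$$\bigl(t^2(t+3)^2,\ t(t^2+3t+1),\ 0,\ t(t+1)\bigr),\qquad t\ge2.$$

*Proof.* By 2.1 we may assume $k\ne\ell$.

Suppose $\beta=2$. Passing to the complement if needed, we have $b=a+1$, so that $|a|\ge2$ and $\delta=-2a$. By 5.3 we get $a=\pm2^{d-1}$ with $d\ge2$. Hence $n=4^d$ and $k=2^{2d-1}\mp2^{d-1}-1$, and 2.2 gives the parameters of $VO^\mp(2d,2)$.

Suppose $\beta>2$ and $|a|<|b|$. By 6.3 and 7.1, we know that $\beta$ is an integer, that $\nu$ is a power of two, and that
$$(a,b)=(L_\nu,\,L_{\nu+1})\quad\text{or}\quad(a,b)=(-L_{\nu-1},\,-L_\nu).$$
Modulo $\beta$, the sequence $L_0,L_1,\ldots$ repeats the values $0,1,0,-1$. So if $\nu\ge4$, then for either $\Gamma$ or its complement we have $a\equiv0$ and $b\equiv1$. For this graph,
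$$(a^2-1)(a^2-b-1)\equiv2\pmod\beta.$$
By 8.2 the left side is divisible by $\beta$, which is impossible since $\beta\ge3$.

As $a$ is neither $0$ nor $1$, we conclude that $\nu=2$. If $(a,b)=(\beta,\beta^2-1)$, we have (d) with $t=\beta-1$. If $(a,b)=(-1,-\beta)$, then $\Gamma$ has the parameters of the $m\times m$ grid with $m=\beta+2\ge5$. By Shrikhande's theorem [15], grids are determined by their parameters when $m\ne4$, and so we have (b). ∎

The automorphism group of a grid is transitive on the ordered triples of vertices of each type. By Witt's theorem, the same is true for $VO^\pm(2d,2)$. So these graphs are triply regular, and we have the following.

**9.2 Corollary.** *Consider a primitive set of Latin square or negative Latin square parameters for which neither the graph nor its complement is triangle-free. A triply regular graph with these parameters exists if and only if they are the parameters of a grid, a graph $VO^\pm(2d,2)$, or the complement of one of these.* ∎

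Combining 9.1 with the theorem of Cameron, Goethals and Seidel quoted in Section 1, we obtain:

**9.3 Corollary.** *If $\Gamma$ is primitive and triply regular, then $\Gamma$ or its complement is the pentagon, a grid, a Smith graph, or a graph with the parameters of $VO^\pm(2d,2)$.* ∎

In (c) we cannot replace the parameters by the graphs themselves. Brouwer, Ivanov and Klin [2] constructed other graphs with such parameters, and these are triply regular (see Pech and Pech [14]).

## 10. The Kauffman Polynomial

A *symmetric spin model* is a symmetric $n\times n$ complex matrix $W$ with no zero entry, such that $WW^{(-)}=nI$ and $(\delta^{-1}W^{(-)},W)$ is a Jones pair for some square root $\delta$ of $n$. Its diagonal and its row sums are constant.

The skein relation of the Kauffman polynomial corresponds to a linear relation among $W$, $W^{(-)}$, $I$ and $J$. Such a relation allows at most two distinct off-diagonal entries, and if there is only one, $W$ is a Potts model. The first two paragraphs of the next proof reproduce a result of Jaeger [8].

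**10.1 Theorem.** *Let $W=t_0I+t_1A+t_2\bar A$ be a symmetric spin model, where $t_1\ne t_2$ and $A$ is the adjacency matrix of a graph $\Gamma$ that is neither complete nor empty. Then one of the following holds:*

(a) *$n=4$ or $n=5$;*

(b) *$\Gamma$ or its complement is a grid;*

(c) *$t_1=-t_2$ and $n$ is a power of four;*

(d) *$\Gamma$ or its complement is triangle-free, with the parameters in 9.1(d).*

*Proof.* The relation $WW^{(-)}=nI$ shows that $\Gamma$ is strongly regular. The braid relation implies that $G=\delta^{-1}W^{(-)}$ is similar to $D_x$, and that $G\mathbf 1=t_0\mathbf 1$. So $G$ has eigenvalues $t_1$ and $t_2$ on $\mathbf 1^\perp$, with multiplicities $k$ and $\ell$, and $\Gamma$ is self-dual.

Let $E$ be the projection onto the first of these two eigenspaces. On $U_x^\perp$ the braid relation becomes
$$P_xEP_x-\tau P_x=EP_xE-\tau E,\qquad \tau=-\frac{t_1t_2}{(t_1-t_2)^2}.$$
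As $\tau\ne0$, there are no lines of type $10$ or $01$, and $\sigma=\tau$ on each plane. So each subconstituent satisfies a quadratic relation modulo $J$ that does not depend on $x$. Among any three vertices, one is adjacent to both or to neither of the others. Hence $\Gamma$ is triply regular.

If $\Gamma$ is imprimitive then, by self-duality, we may assume it consists of $m$ copies of $K_m$. For $m\ge3$ this graph has a line of type $10$, and so $n=4$.

If $\Gamma$ is primitive, we apply 9.1. In case 9.1(c) we have $\tau=1/4$, which gives $t_1=-t_2$. ∎

The link invariants in the first three cases are known [6, 8]. The grids give the square of the Kauffman bracket, and in case (c) the invariant is unaffected by crossing changes, up to sign. So any further specialization of the Kauffman polynomial that comes from a symmetric spin model belongs to case (d). There, in the notation of Section 4,
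$$r=-q^5,\qquad q^2+q^{-2}=t+1.$$
These are the values associated with the quantum group of type $B_2$ (see Kuperberg [12]).

The case $t=2$ is Jaeger's Higman–Sims model. There is no graph with $t=3$, by Gavrilyuk and Makhnev [5] and by Kaski and Östergård [11]. Our conditions do not exclude any $t\ge4$, and we leave the existence of these triangle-free graphs open.
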